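\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Embedded Hypersurfaces with Bounded Curvature]
{Sharp Curvature Growth and Isotopy Finiteness\\ for Embedded Hypersurfaces in a Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a curvature bound alone restricts the topology of a closed connected embedded hypersurface in the unit ball, even though its volume can be arbitrarily large. For each $m\ge3$ we find closed $m$-manifolds that embed in the unit ball of $\R^{m+1}$ with curvature bounded by an absolute constant, while the least curvature of an embedding of the connected sum of any $l$ of them has order exactly $l^{1/(m+1)}$. This answers a question of Gromov. We also show that closed connected embedded surfaces of given genus and bounded curvature in the unit ball of $\R^3$ form only finitely many isotopy classes. No bound on the area or on the distance between sheets is assumed.
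\end{abstract}

\maketitle

\section{Introduction}

The \emph{curvature} $\curv(X)$ of a closed smooth hypersurface $X\subseteq\R^{m+1}$ is the maximum of the absolute values of its principal curvatures. Any closed hypersurface can be made almost flat by a dilation, so we confine $X$ to the unit ball $B^{m+1}$. The basic question, posed by Gromov \cite{Gr1,Gr2}, is what a bound on $\curv(X)$ then says about the topology of $X$.

For \emph{immersions} only small bounds carry information. Gromov showed that every immersed closed hypersurface is regularly homotopic to one in $B^{m+1}$ whose curvature is bounded in terms of $m$ \cite[1.1.G]{Gr1}. Subsequent work, such as that of Petrunin \cite{Pet} and of Chodosh and Li \cite{CL}, has therefore concentrated on optimal constants for immersions, in various codimensions.

Much less is known about \emph{embeddings}. Here too a curvature bound allows complicated topology, because one can stack any number of nearly parallel sheets. In this way Gromov embeds connected sums of arbitrarily many copies of one manifold with uniformly bounded curvature \cite[\S 6.3]{Gr1}. In the opposite direction, he notes that many pairwise non-diffeomorphic components force large curvature. He also indicates, in an exercise for $m\ge6$, manifolds $X_1,X_2,\dots$ such that the connected sum of $l$ of them needs curvature growing with $l$. He then asks whether such $X_i$ can be chosen so that each of them embeds with curvature less than $1\,000\,000$. (We understand this bound to refer to the unit ball, as it is vacuous otherwise.) In other words, can the mere \emph{variety} of the summands force large curvature? Our first result shows that it can, for all $m\ge3$, and finds the exact rate.

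In $\R^3$ the genus is not restricted by the curvature, and the natural question concerns knotting. The known finiteness theorems for isotopy classes keep the sheets apart. Durumeric \cite{Dur} assumes a lower bound on the normal injectivity radius, and Kolasi\'nski, Strzelecki, and von der Mosel \cite{KSM} assume a bound on a self-repulsive energy. These results, like Langer's theorem for immersions \cite{Lan}, come from compactness and involve an area bound. A curvature bound provides neither separation of sheets nor compactness. Our second result is that finiteness holds nevertheless.

Both proofs begin with the fact that sheets which are close and do not cross must be almost parallel. Hence $X$ is a normal hypersurface in a triangulation whose size depends only on $\curv(X)$. As in the work of Kneser and Haken, each side of $X$ is then an interval bundle outside a set of bounded complexity. For the first result we use the involution that exchanges the ends of the intervals, and show that each summand contributes a cohomology class that is essentially fixed by the involutions on both sides.

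For the second result, the difficulty is that every surface of positive genus in $\R^3$ is compressible. Finiteness theorems for normal surfaces of bounded genus are classical in the incompressible case \cite{JO,Mat}, and are known for Heegaard surfaces by the work of Johannson \cite{Joh2} and Li \cite{Li} (see also \cite{CG}), but our surfaces need be of neither kind. We will remove from $S^3$ a complex of bounded size, chosen so that the remaining compressions of $X$ are of two simple types, neither of which creates infinitely many classes.

Let us now state the results. All manifolds are smooth, and $\Sigma_g$ is the closed orientable surface of genus $g$.

\begin{definition}
For a closed $m$-manifold $Y$, let $\kappa(Y)$ be the infimum of $\curv(X)$ over all embedded hypersurfaces $X\subseteq B^{m+1}$ diffeomorphic to $Y$.
\end{definition}

\begin{theorem}\label{T1}
There is an absolute constant $C_0$, and for each $m\ge3$ there are $c_m,C_m>0$, such that the manifolds $Y_i:=\Sigma_{3^i}\times S^{m-2}$ satisfy $\kappa(Y_i)\le C_0$ for all $i\ge1$, and
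\begin{equation}\label{1.1}
c_m\,l^{\frac1{m+1}}\le \kappa\big(\#_{i\in I}\,Y_i\big)\le C_m\,l^{\frac1{m+1}}
\end{equation}
for every set $I$ of $l\ge1$ positive integers.
\end{theorem}

{\it Remarks.} 1. The upper bound holds for any summands of uniformly bounded curvature (Lemma~\ref{L2.4}). So the exponent is the largest possible. In particular, the linear growth in Gromov's exercise cannot persist for such summands.
\smallskip

2. We do not track $C_0$. With Gromov's bound of $100$ for orientable surfaces in $B^3$ \cite{Gr3}, the proof of Lemma~\ref{L2.3} gives $C_0=300$.
\smallskip

3. Connected sums of distinct summands were used by Ghys \cite{Ghy} to construct manifolds that are not leaves of codimension one foliations. Theorem~\ref{T1} is a quantitative result in the same spirit, but its proof is different.

\begin{theorem}\label{T2}
For any $g\ge0$ and $\kappa<\infty$, the closed connected embedded surfaces $X\subseteq B^3$ of genus $g$ with $\curv(X)\le\kappa$ form finitely many ambient isotopy classes in $\R^3$.
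\end{theorem}

{\it Remarks.} 1. The genus bound cannot be dropped, by Lemma~\ref{L2.3}. The construction in that lemma, started from a torus, also gives tori of bounded curvature and unbounded area. The analogous statement for curves is false, since every knot is a closed braid and can be placed $C^2$-close to a multiply covered circle.
\smallskip

2. The proof shows that in any triangulation of $S^3$, the connected normal surfaces of a given genus form finitely many isotopy classes. We do not obtain an explicit bound on their number.

\section{Proof of Theorem~\ref{T1}}

In this section $c,C>0$ are constants that depend at most on $m$, unless stated otherwise.

\subsection{A Cell Decomposition of Bounded Complexity}

The lemmas in this subsection hold for all $m\ge2$. We rescale so that $X$ is a closed connected embedded hypersurface with $\curv(X)\le1$ in the ball of radius $\kappa\ge1$. Each $x\in X$ then has a neighborhood in $X$ that is the graph, over the disc of radius $\frac12$ in $T_xX$, of a function with $|D^2f|\le2$.

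The first lemma is the hypersurface version of an estimate of Jeon and Zlato\v s for plane curves \cite[Lemma 2.2]{JZ}, and it is proved by their crossing argument.

\begin{lemma}\label{L2.1}
For all $x,y\in X$, the angle $\theta$ between $T_xX$ and $T_yX$ is at most $C|x-y|^{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $r:=|x-y|^{1/2}$ is small. Follow the geodesic through $y$ in the direction of steepest ascent over $T_xX$, for time $r$ in both directions. Its endpoints have heights at least $r\sin\theta-Cr^2$ and at most $-r\sin\theta+Cr^2$ over the tangent plane at $x$. The graph through $x$ has height at most $Cr^2$ in absolute value within distance $2r$ of $x$. So either $\sin\theta\le Cr$, or the geodesic meets this graph. In the latter case, since $X$ is embedded, $x$ and $y$ are joined in $X$ by a path of length at most $Cr$, and again $\theta\le Cr$.
\end{proof}

The next proof uses Thurston's jiggling of triangulations \cite{Thu} and a vector field of Halperin and Toledo \cite{HT}.

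\begin{lemma}\label{L2.2}
There is a triangulation of $S^{m+1}=\R^{m+1}\cup\{\infty\}$ with at most $C\kappa^{m+1}$ simplices and the following properties.
\begin{enumerate}
\item For each simplex $\tau$, a homeomorphism of $\tau$ preserving its faces carries $X\cap\tau$ to a union of parallel hyperplane sections that miss the vertices.
\item If the region between two consecutive components of $X\cap\tau$ contains no vertex, then it is fibered by arcs joining these components. Each arc lies in one open face of $\tau$, and the fibrations agree on common faces of different simplices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta>0$ be small, depending only on $m$. Take a cube of side comparable to $\kappa$ that contains the ball of radius $\kappa+1$. Give it the standard periodic triangulation with simplices of diameter $\delta$, and cone its boundary to $\infty$.

For each vertex $v$ within $2\delta$ of $X$, let $\nu_v$ be a unit normal at a nearest point of $X$. Move these vertices one at a time by at most $\eta\delta$, with $\eta=\eta(m)$ so small that we still have a triangulation. Each vertex has boundedly many neighbors. So for a small $c$ independent of $\delta$, we can arrange that $v\notin X$ and $|(v-w)\cdot\nu_v|\ge c\delta$ for each neighbor $w$ moved earlier.

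Let $\tau$ be an $(m+1)$-simplex meeting $X$. Use coordinates $(x',s)$ with the $s$-axis normal to $X$ at a point of $\tau$. By Lemma~\ref{L2.1}, $X\cap\tau$ is the intersection of $\tau$ with finitely many graphs $f_1<\dots<f_r$ over a disc containing the projection of $\tau$, and $|\nabla f_j|\le C\sqrt\delta$. By the same lemma, the heights of any two vertices of $\tau$ differ by at least $c\delta/2$. Order the vertices $v_0,\dots,v_{m+1}$ by height. For small $\delta$, each function $s-f_j(x')$ has positive derivative in each direction $v_k-v_i$ with $i<k$.

We can therefore choose constants $a_1<\dots<a_r$ such that $\{s=a_j\}$ separates the same vertices as the graph of $f_j$. The graphs of $(1-t)f_j+ta_j$ for $t\in[0,1]$ are disjoint, miss the vertices, and are transverse to all faces. Isotopy extension gives (1).

For (2), let $\lambda_i$ be the barycentric coordinates and set
\[
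\xi:=\sum_{i<k}\lambda_i\lambda_k(v_k-v_i).
\]
This field is tangent to all faces and vanishes only at the vertices. Elsewhere, each $s-f_j$ strictly increases along it. So its orbits fiber the regions in (2). By Lemma~\ref{L2.1}, the orderings of a common face of two simplices that meet $X$ agree up to reversal, so their fields agree up to sign on that face.
\end{proof}

By (1), $X$ cuts the triangulation into a regular cell complex. We call a closed $(m+1)$-cell \emph{bad} if it contains a vertex of the triangulation, and \emph{good} otherwise. There are at most $C\kappa^{m+1}$ bad cells, each with boundedly many faces, and the good cells are the prisms from (2).

Let $W$ be the closure of a component of $S^{m+1}\setminus X$. A fiber in $W$ that meets a cell of $W$ is contained in it. Hence
\begin{equation}\label{2.1}
\parbox{0.85\textwidth}{\it if $G$ is a union of $(m+1)$-cells of $W$ that includes all the bad ones, then $W\setminus G$ is an $I$-bundle with horizontal boundary $X\setminus G$.}
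\end{equation}
Here $I=[0,1]$, and the \emph{horizontal boundary} of an $I$-bundle is the set of endpoints of its fibers. The \emph{vertical boundary} is the part lying over the boundary of the base.

\subsection{The Upper Bounds}

The surfaces in the next proof are Gromov's doubled cyclic coverings \cite[\S6.3]{Gr1}.

\begin{lemma}\label{L2.3}
There is an absolute constant $C_0$ such that $\kappa(\Sigma_g)\le C_0$ and $\kappa(\Sigma_g\times S^{m-2})\le C_0$ for all odd $g\ge3$ and all $m\ge3$.
\end{lemma}

\begin{proof}
Write $g=2n+1$. Fix an embedded genus two surface $\Sigma$, a tubular neighborhood $\Sigma\times[-1,1]\subseteq B^3$ with normal coordinate $s$, and a non-separating annulus $A=S^1\times[-3,3]\subseteq\Sigma$ with coordinate $u\in[-3,3]$. Let $\eps>0$ be small, depending on $n$. Over $\Sigma\setminus A$ take the $2n$ sheets $s=j\eps$ with $1\le j\le2n$. Over $A$ take the products of $S^1$ with the following disjoint arcs in the $(u,s)$-rectangle.

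Fix a smooth $\beta:\R\to[0,1]$ that equals $0$ for $u\le-1$ and $1$ for $u\ge1$, and take the graphs $s=\eps(j+2\beta(u))$ for $1\le j\le 2n-2$. Join the two remaining ends at $u=-3$, which have heights $(2n-1)\eps$ and $2n\eps$, by a hairpin in $\{u<-1\}$ that bends up away from these graphs. It is obtained from a fixed smooth hairpin, whose two branches run together along $s=0$ near $u=-3$ before rising, by lifting the branches to the required heights. Join the two remaining ends at $u=3$, of heights $\eps$ and $2\eps$, by a similar hairpin bending down.

The result is a connected embedded surface with Euler characteristic $-4n$, so its genus is $g$. As $\eps\to0$, each of its pieces converges in $C^2$ to one of finitely many immersed pieces independent of $n$. Hence its curvature is bounded by an absolute constant.

Now shrink this surface by a factor of $3$ and center it at $(0,0,\frac23)$, obtaining $\Sigma'$. Then
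\[
\{(x_1,x_2,y)\in\R^2\times\R^{m-1} \mid (x_1,x_2,|y|)\in\Sigma'\}\subseteq B^{m+1}
\]
is diffeomorphic to $\Sigma_g\times S^{m-2}$. Its principal curvatures are those of $\Sigma'$, together with $m-2$ further ones of size at most $1/|y|\le3$.
\end{proof}

\begin{lemma}\label{L2.4}
If $X_1,\dots,X_l\subseteq B^{m+1}$ are closed connected embedded hypersurfaces with curvature at most $\kappa$, then a connected sum of them embeds in $B^{m+1}$ with curvature at most $C(m,\kappa)\,l^{1/(m+1)}$.
\end{lemma}

\begin{proof}
Let $p$ be a highest point of $X_i$. For a small $r=r(m,\kappa)$, the sheet through $p$ is a graph over a horizontal disc of radius $r$. No point of $X_i$ lies above this graph. Indeed, by Lemma~\ref{L2.1} the sheet through such a point would be a graph over the same disc, and it would pass above $p$. So we can use a cutoff function to raise the graph until it is horizontal over the disc of radius $r/2$, and attach there a vertical tube of radius $r/4$. This keeps the curvature bounded in terms of $m$ and $\kappa$. Do the same at a lowest point.

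Place the $X_i$ in consecutive cubes of side $10$, along a path of adjacent cubes that fills a cube of side $Cl^{1/(m+1)}$. Join the top of each $X_i$ to the bottom of the next by such a tube, running along an arc of bounded curvature, and rescale into the unit ball.
\end{proof}

Since each $Y_i$ has an orientation-reversing diffeomorphism, its connected sums do not depend on orientations. So the two lemmas prove all the upper bounds in Theorem~\ref{T1}.

\subsection{The Lower Bound}

Let $X$ be as in Lemma~\ref{L2.2} and diffeomorphic to $\#_{i\in I}Y_i$, where $|I|=l$. We need to show that $l\le C\kappa^{m+1}$. All cohomology below has coefficients in $\mathbb Z/2$.

Let $\omega_i\in H^2(X)$ be the class pulled back from the fundamental class of $\Sigma_{3^i}$. For $u\in H^{m-2}(X)$ let $c_i(u):=\langle\omega_iu,[X]\rangle\in\{0,1\}$, and let $\rho(u)$ be the rank of the bilinear form $(x,y)\mapsto\langle xyu,[X]\rangle$ on $H^1(X)$. This form is a direct sum of forms on the spaces $H^1(Y_i)$. The subspace $H^1(\Sigma_{3^i})\subseteq H^1(Y_i)$ has codimension at most one, and on it the form is $c_i(u)$ times the intersection form. Hence
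\begin{equation}\label{2.2}
\Big|\rho(u)-\sum_{i\in I}2\cdot3^i\,c_i(u)\Big|\le2l.
\end{equation}

Let $W_\pm$ be the closures of the two components of $S^{m+1}\setminus X$, and let $G_\pm$ be the union of the bad cells in $W_\pm$. The total Betti numbers of $G_\pm$ and $G_\pm\cap X$ are at most some $K$ with $1\le K\le C\kappa^{m+1}$. Since $0<2<m$, the Mayer--Vietoris sequence shows that the restriction maps $r_\pm:H^2(W_\pm)\to H^2(X)$ are injective and
\begin{equation}\label{2.3}
\im r_+\cap\im r_-=0.
\end{equation}
Let $L$ be the span of those $\omega_i$ for which $3^i>2K+4l$, so that
\begin{equation}\label{2.4}
\dim L\ge l-\log_3(2K+4l).
\end{equation}

\begin{lemma}\label{L2.5}
The subspaces $L\cap\im r_\pm$ have codimension at most $4K$ in $L$.
\end{lemma}

\begin{proof}
We drop the sign. By \eqref{2.1}, $W\setminus G$ is an $I$-bundle over some $F$, and $\Omega:=X\setminus G$ is a double cover $p:\Omega\to F$. Let $\sigma$ be its deck involution. The exact sequences of the pairs $(X,X\cap G)$ and $(W,G)$ show that the natural maps
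\[
\iota:H^*_c(\Omega)\to H^*(X)\qquad\text{and}\qquad j:H^*_c(F)\cong H^*(W,G)\to H^*(W)
\]
have kernels and cokernels of dimension at most $K$. The map $\iota$ preserves products, and $\iota p^*=rj$. Since $r$ is injective on $H^2(W)$, the kernel of $p^*$ on $H^2_c(F)$ has dimension at most $K$.

For $v\in H^{m-2}_c(\Omega)$ consider the form $(x,y)\mapsto\int_\Omega xyv$ on $H^1_c(\Omega)$. It is the pullback under $\iota$ of the form defining $\rho(\iota v)$, so its rank is between $\rho(\iota v)-2K$ and $\rho(\iota v)$. This rank does not change when $v$ is replaced by $\sigma^*v$. So \eqref{2.2} gives
\[
\Big|\sum_{i\in I}2\cdot3^i\big(c_i(\iota v)-c_i(\iota\sigma^*v)\big)\Big|\le2K+4l.
\]
If $k$ is the largest index with a nonzero term, the left-hand side is at least $3^k$. Hence $c_i(\iota v)=c_i(\iota\sigma^*v)$ whenever $\omega_i\in L$.

Let $\mathcal A:=\iota^{-1}(L)\subseteq H^2_c(\Omega)$. For $a\in\mathcal A$ and all $v$ we now have
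\[
\int_\Omega(\sigma^*a)\,v=\int_\Omega a\,\sigma^*v=\int_\Omega a\,v .
\]
So $\iota(a+\sigma^*a)$ annihilates $\iota H^{m-2}_c(\Omega)$. By Poincar\'e duality this annihilator has dimension at most $K$, and therefore $\dim(1+\sigma^*)\mathcal A\le2K$.

The transfer $\tr:H^2_c(\Omega)\to H^2_c(F)$ satisfies $p^*\tr=1+\sigma^*$ and $\ker\tr=\im p^*$. The first identity yields $\dim\tr\mathcal A\le3K$. The second then shows that $\mathcal A\cap\im p^*$ has codimension at most $3K$ in $\mathcal A$. Its image under $\iota$ lies in $L\cap\im r$, and $\iota\mathcal A$ has codimension at most $K$ in $L$.
\end{proof}

Lemma~\ref{L2.5} and \eqref{2.3} give $\dim L\le8K$. Then \eqref{2.4} yields $l\le8K+\log_3(2K+4l)$, so $l\le CK\le C\kappa^{m+1}$. This finishes the proof of Theorem~\ref{T1}.

\section{Proof of Theorem~\ref{T2}}

We may pass freely between the smooth and piecewise linear categories in dimension three. An orientation-preserving homeomorphism of $S^3$ is isotopic to the identity. So it suffices to prove that our surfaces form finitely many classes under homeomorphisms of $S^3$, as each such class contains at most four isotopy classes in $\R^3$.

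In the next two subsections, $V\subseteq S^3$ is a compact $3$-dimensional submanifold, $c\subseteq\partial V$ is a closed $1$-manifold, and $b$ is a fixed number. A \emph{surface} is a compact, two-sided, properly embedded $Z\subseteq V$ with $\partial Z=c$, no sphere components, and total Betti number at most $b$. Two surfaces are \emph{equivalent} if a homeomorphism of $V$ that fixes $\partial V$ pointwise carries one to the other. We write $V|Z$ for $V$ cut along $Z$. Each component of $Z$ has two \emph{sides} in the boundary of $V|Z$.

\subsection{Incompressible Surfaces}

We will use Haken's finiteness theorem in the following form (see \cite[Section 6.3]{Mat}, and \cite{JO} for the case $\Gamma=\emptyset$).
\smallskip

\noindent(H) {\it Let $M$ be a compact orientable irreducible $3$-manifold, and $\Gamma\subseteq\partial M$ a graph such that each component of $\partial M\setminus\Gamma$ is an open disc or an incompressible torus. Assume that each incompressible torus in $M$, and each incompressible annulus with boundary on these tori, is parallel into one of them. Consider connected two-sided incompressible surfaces $F\subseteq M$ with no boundary compression disc disjoint from $\Gamma$. Then those with $|\chi(F)|+|F\cap\Gamma|$ below a given bound form finitely many classes under isotopies of $M$ preserving $\Gamma$.}
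\smallskip

The next lemma is a standard type of consequence of (H). We include its proof because we need it relative to the boundary.

\begin{lemma}\label{L3.1}
The surfaces whose components are $\pi_1$-injective in $V$ form finitely many equivalence classes.
\end{lemma}

\begin{proof}
We may assume that $V$ is connected. If $V$ is reducible, then surgery along innermost discs of $Z$ yields an essential sphere disjoint from $Z$. It divides the components of $S^3\setminus V$ into two nonempty sets, which can happen in finitely many ways. Then $V=V_1\#V_2$, where $V_i$ is the complement in $S^3$ of the $i$-th set, and $Z=Z_1\sqcup Z_2$ with $Z_i$ being $\pi_1$-injective in $V_i$. The class of $Z$ is determined by those of $Z_1,Z_2$ and by the components of $V_i\setminus Z_i$ in which the sum is formed. By induction on the number of components of $\partial V$, we may therefore assume that $V$ is irreducible. The cases of $S^3$ and of a ball are trivial.

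Let $\Gamma$ be the $1$-skeleton of a cell decomposition of $\partial V$ that is transverse to $c$, with each face meeting $c$ in at most one arc. Cut $V$ along its JSJ tori and along a parallel copy of each incompressible torus in $\partial V$ (just one copy if $V=T^2\times I$). Each piece either satisfies the hypotheses of (H), or is a Seifert manifold disjoint from $\partial V$. Since they embed in $S^3$, the Seifert pieces have planar base orbifolds of negative Euler characteristic. The fibers of two adjacent Seifert pieces have different slopes.

Isotope $Z$ relative to $\partial V$ so that it meets the tori minimally. Its parts in the pieces of the first kind are as in (H), by the choice of $\Gamma$. Its parts in the Seifert pieces can be made vertical or horizontal, and no curve of intersection has vertical parts on both sides. So each such curve lies on a part that meets $c$ or has negative Euler characteristic. The number of curves is therefore bounded. There are also finitely many possible slopes. This follows from (H) for a torus adjacent to a piece of the first kind. On the other tori, the curves have bounded intersection number with both fibers, because horizontal parts have bounded degree over the base. Hence we may assume that $Z$ meets the tori in a fixed system of curves.

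In a piece of the first kind there are now finitely many isotopy classes. This follows from (H), because disjoint incompressible surfaces that are isotopic component by component are simultaneously isotopic \cite{Wal}. In a Seifert piece, a vertical surface lies over a system of boundedly many arcs and curves. These form finitely many classes under homeomorphisms of the base orbifold fixing its boundary, and such homeomorphisms lift. A horizontal surface consists of boundedly many fibers of a fibration over the circle. It is determined up to isotopy by its homology class, and in a link exterior this class is determined by its oriented boundary.

All the homeomorphisms obtained in this way are isotopic to the identity on the boundary of the piece (preserving $\Gamma$), and they permute the curves. After splitting the classes finitely, they preserve each oriented curve. They can then be made the identity on the boundary by an isotopy in a collar that preserves the surface. Gluing them proves the lemma.
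\end{proof}

\subsection{A Class of Compressible Surfaces}

We say that a compact connected subsurface $S\subseteq\inter H$ \emph{fills} a surface $H$ if each component of $H\setminus S$ is a disc or a collar of a component of $\partial H$.

\begin{definition}\label{D3.2}
A surface $Z$ is \emph{admissible} if its components are labeled \emph{ordinary} or \emph{special} so that the following hold.
\begin{enumerate}
\item Each ordinary component is a disc or an annulus.
\item Each component $R$ of $V|Z$ that contains a side of a special component is an $I$-bundle over a compact connected surface, with finitely many open balls removed from its interior. Each special side in $\partial R$ fills a component of the horizontal boundary, and distinct special sides fill distinct components.
\end{enumerate}
\end{definition}

\begin{proposition}\label{P3.3}
Let $\mathcal Z$ be a family of admissible surfaces. Assume that the manifolds $V|A$, where $A$ is any union of ordinary annuli of any $Z\in\mathcal Z$, form finitely many classes under homeomorphisms that are the identity on the part of the boundary coming from $\partial V$. Then $\mathcal Z$ forms finitely many equivalence classes.
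\end{proposition}

\begin{proof}
We use induction on the largest number of boundary curves on special components of a member of $\mathcal Z$. Call $Z$ \emph{reduced} if each special component other than a disc has only collars, and no discs, in its complement in the two horizontal components that its sides fill. This holds when the above number is zero.
\smallskip

\emph{Step 1: reduced surfaces.} If $Z$ is reduced, then each special side is $\pi_1$-injective in its component of $V|Z$. Let $A$ be the union of the ordinary annuli that are not $\pi_1$-injective in $V|Z$ on at least one side. Then $Z\setminus A$ is $\pi_1$-injective in $V|A$. By the hypothesis and Lemma~\ref{L3.1}, the reduced surfaces split into finitely many sets such that for any $Z,\tilde Z$ in the same set there is a homeomorphism
\[
h:(V|A,\,Z\setminus A)\to(V|\tilde A,\,\tilde Z\setminus\tilde A)
\]
that is the identity on the part coming from $\partial V$.

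The restrictions of $h$ to the two sides of an annulus of $A$ agree on its boundary. So they differ, up to isotopy, by a power of a Dehn twist. By Dehn's lemma, the core of one of the two sides bounds a disc in $V|Z$. A twist along this disc induces a Dehn twist on that side and is the identity on the rest of $\partial(V|Z)$. After composing $h$ with such twists and an isotopy, it descends to an equivalence between $Z$ and $\tilde Z$.
\smallskip

\emph{Step 2: compressing the other surfaces.} Let $Z$ be not reduced. It has a special component $S$, not a disc, and a curve $\gamma\subseteq\partial S$ that bounds a complementary disc on one side, which we call positive. Push this disc into the adjacent component $R_+$ of $V|Z$, so that its boundary is a curve $\gamma'\subseteq\inter S$ parallel to $\gamma$, and compress along it. This replaces $S$ by a component $S'$ with one fewer boundary curve, which we label special, and a disc $\Delta$ with $\partial\Delta=\gamma$, which we label ordinary. Call the new surface $Z'$.

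We claim that $Z'$ is admissible. On the positive side we have only split off a ball with no special sides. The component $R_-$ on the negative side has acquired a $2$-handle along $\gamma'$. Let $R$ be the resulting component and $\alpha$ the cocore of the handle. There are two cases.

(a) The curve $\gamma$ bounds a complementary disc on the negative side as well. Then $R$ is $R_-$ with one more ball removed, and $\Delta$ lies on the new boundary sphere.

(b) The curve $\gamma$ cuts off a collar on the negative side. Isotope the bundle structure so that the vertical annulus adjacent to this collar slides across it, and becomes a neighborhood of $\gamma'$. The handle then extends the bundle over a disc, and $\alpha$ is a fiber. The old collar, the old vertical annulus, and $\Delta$ now lie in a disc in the horizontal boundary at the other end of $\alpha$. If a special side fills that horizontal component, then one of its complementary collars has become a disc.

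In both cases (2) holds. The argument also applies when $R_+=R_-$, because the two sides of $S$ fill distinct horizontal components.

The ordinary annuli have not changed. So by induction the surfaces $Z'$ form finitely many classes, and we may assume that $Z'$, $S'$, $\Delta$, and $R$ are fixed. The surface $Z$ is recovered by tubing $S'$ to $\Delta$ along $\alpha$. It remains to show that the arcs $\alpha\subseteq R$ form finitely many isotopy classes, with their endpoints allowed to slide in $S'$ and $\Delta$.
\smallskip

\emph{Step 3: the arcs.} Assume first that $\Delta$ lies on a sphere component of $\partial R$ other than the component containing the other end of $\alpha$. The light bulb trick then shows that homotopic arcs are isotopic. The image of $\pi_1(S')$ has index at most two in $\pi_1(R)$, so there are at most two classes.

Otherwise we are in case (b), and $\alpha$ is a fiber of a bundle whose base is not a sphere. This bundle structure may depend on $Z$. After splitting the family finitely, we may fix the following data: which boundary spheres come from removed balls, which components of $\partial R\setminus S'$ are complementary discs, and whether the bundle is twisted. We can fill in the removed balls, because an isotopy of arcs can be made to avoid them. By shrinking the collars and the vertical annuli toward $S'$, which does not move $\alpha$, we may also assume that the horizontal boundary does not depend on $Z$.

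Two $I$-bundle structures with the same horizontal boundary are isotopic, by an isotopy preserving it (see \cite[Lemma 3.5]{Wal} and \cite[\S5]{Joh1}). So any two of our arcs are isotopic with their endpoints moving in the horizontal boundary. Composing with an isotopy through bundle maps, we may keep one endpoint at a fixed $q\in\Delta$. The other endpoint then follows a path in $H\setminus\{q\}$, where $H$ is the component filled by $S'$. Either $q\notin H$, or $q$ lies in a complementary disc. In both cases $\pi_1(S')\to\pi_1(H\setminus\{q\})$ is onto, so the path can be pushed into $S'$. Hence the two arcs are isotopic in the required sense.
\end{proof}

\subsection{Cutting Along Subsurfaces}

Assume now that Theorem~\ref{T2} fails. Then there is an infinite sequence of surfaces $X$ as in the theorem, no two of which are related by a homeomorphism of $S^3$. By Alexander's theorem, $g\ge1$. We suppress the index of the sequence, and \emph{bounded} will mean bounded along it.

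Give $S^3$ the cell decomposition from Lemma~\ref{L2.2}. Let $U_0$ be the union of the bad cells, and let $U_{k+1}$ be the union of all $3$-cells that meet $U_k$. Then $U_k\subseteq\inter U_{k+1}$. Each cell meets boundedly many others, so for any fixed $k$ the complex $U_k$ has boundedly many cells.

The next lemma is a version of Kneser's counting argument. Compare the finiteness of guts for incompressible surfaces in \cite{BRW}.

\begin{lemma}\label{L3.4}
Fix $r$. Let $E\subseteq X\cap U_r$ be a subcomplex, and let $A$ be a (possibly empty) union of planar components of $X\setminus E$. Then the completion $S^3|A$ of $S^3\setminus A$ in its path metric has a regular cell decomposition with boundedly many cells, in which the preimage of $U_r$ is a subcomplex with its original cells.
\end{lemma}

\begin{proof}
In each tetrahedron, merge consecutive good cells outside $U_r$ unless they are separated by a disc of $A$. Call the resulting prisms \emph{blocks}. A block is \emph{free} if it is disjoint from $U_r$. Each non-free block contains a cell of $U_{r+1}$, so there are boundedly many of them. Their faces need only be subdivided by the boundedly many edges and vertices of the other non-free blocks and of $U_r$.

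Both horizontal faces of a free block lie in $A$. Discs of $X$ that meet outside $U_r$ have their interiors either both in $A$ or both outside it. So each vertical face of a free block is an entire face of the adjacent block. Hence the free blocks form an $I$-bundle over a $2$-complex $F$, which is a compact surface with some boundary vertices identified. Its boundary edges correspond to faces of non-free blocks, so their number is bounded. The horizontal boundary is a double cover of $F$ and lies in the two sides of $A$, so it is planar. Therefore $F$ has bounded topology, and it has a triangulation of bounded size that subdivides its boundary edges. Replace the free blocks by the prisms over this triangulation.
\end{proof}

Call a connected subcomplex or subsurface of $X$ \emph{trivial} if it lies in a disc in $X$, and \emph{essential} otherwise. Let $E_k$ be the union of the essential components of $X\cap U_k$. Then $E_k\subseteq E_{k+1}$, and the components of $X\setminus E_k$ are $\pi_1$-injective in $X$. We call such a component \emph{large} if it is not a disc or an annulus. The following stabilization argument is of the kind used for characteristic subsurfaces in \cite{BCSZ}.

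\begin{lemma}\label{L3.5}
There is $k$ with $1\le k\le10g+1$ such that each large component of $X\setminus E_{k+1}$ is included by a homotopy equivalence in a component of $X\setminus E_{k-1}$.
\end{lemma}

\begin{proof}
Give a closed torus weight $1$. Give any other large surface $S$ the weight $|\chi(S)|$ plus the number of interior curves in its pants decomposition. Disjoint $\pi_1$-injective large subsurfaces of $S$ have total weight at most that of $S$. Equality holds only if there is exactly one of them and its inclusion is a homotopy equivalence. So the total weight of the large components of $X\setminus E_k$ is a non-increasing function of $k$ with values in $\{0,\dots,5g\}$. It takes the same value at $k-1$ and $k+1$ for some odd $k\le10g+1$.
\end{proof}

Pass to a subsequence on which $k$ is constant, and let $U:=U_{k+2}$ and $E:=E_{k+1}$. Apply Lemma~\ref{L3.4} with $A=\emptyset$. There are only finitely many regular cell complexes of a given size. So after passing to a further subsequence and applying homeomorphisms of $S^3$, we may assume that the following do not depend on $X$: the complex $U$, the fibrations of its good cells, and its subcomplexes $U_0,\dots,U_{k+1}$, $X\cap U$, and $E$.

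\subsection{Construction of an Admissible Surface}

Let $W:=S^3|X$. Its two components are irreducible, because $X$ is connected. Remove from $W$ the $3$-cells of $U_k$, together with a small fibered regular neighborhood of them that is independent of $X$. By \eqref{2.1}, what remains is a compact $I$-bundle $Q$. The components of its horizontal boundary will be called \emph{faces}. The definition of the $U_j$ shows that, on each side of $X$,
\begin{equation}\label{3.1}
X\setminus U_{k+1}\subseteq\text{(union of the faces)}\subseteq X\setminus U_{k-1}.
\end{equation}
The vertical boundary of $Q$ consists of annuli in $U_{k+1}$ that do not depend on $X$.

If a face $\Phi$ is essential, then each trivial curve in $\partial\Phi$ bounds a disc outside $\Phi$. Let $\widehat\Phi$ be the union of $\Phi$ and these discs. On each side of $X$, the surfaces $\widehat\Phi$ are pairwise disjoint and $\pi_1$-injective.

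\begin{lemma}\label{L3.6}
Each side of each large component $S$ of $X\setminus E$ lies in some $\widehat\Phi$, and its inclusion is a homotopy equivalence.
\end{lemma}

\begin{proof}
The components of $S\cap U_{k+1}$ are trivial, so they are covered by finitely many disjoint discs in $S$. The rest of $S$ is connected and essential, and by \eqref{3.1} it lies in a face $\Phi$. Hence $S\subseteq\widehat\Phi$. By \eqref{3.1} again, $\Phi$ lies in the component $\tilde S$ of $X\setminus E_{k-1}$ that contains $S$, and then so does $\widehat\Phi$. All the inclusions in $S\subseteq\widehat\Phi\subseteq\tilde S$ are $\pi_1$-injective, so the claim follows from Lemma~\ref{L3.5}.
\end{proof}

Discard the components of $Q$ that have no face as in Lemma~\ref{L3.6}. Sort the remaining vertical annuli into three types, according to the number of their boundary curves that are trivial in $X$. After passing to a subsequence, this sorting does not depend on $X$.

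Annuli with no trivial end will be called \emph{walls}. Their boundary curves lie in $E$. Let $N\subseteq\inter U$ be a thin regular neighborhood of the union of $E$ and the walls, chosen independently of $X$, and let
\[
V:=S^3\setminus\inter N.
\]

Annuli with two trivial ends will not be cut along. Each annulus with exactly one trivial end will be turned into a \emph{cutting disc}, as follows. Choose a collar of $\partial W$ that meets all the vertical annuli in products, and contains the part of $N$ away from the walls in its lower half. If the trivial end bounds the disc $D\subseteq X$, truncate the annulus at a height $h_D$ in the upper half of the collar, and cap it with the copy of $D$ at that height. Choose the heights so that $h_{D'}>h_D$ whenever $D'\subsetneq D$. Since a disc in $X$ contains no essential curve, the cutting discs and the walls are pairwise disjoint. The boundary of each cutting disc is an essential curve in $E$.

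Let $Z$ be the intersection of $V$ with the union of $X$ and the cutting discs. Label the components coming from large components of $X\setminus E$ special, and all others ordinary. Then $\partial Z$ does not depend on $X$, and the Betti numbers of $Z$ are bounded.

\begin{lemma}\label{L3.7}
The surface $Z$ is admissible.
\end{lemma}

\begin{proof}
Part (1) of Definition~\ref{D3.2} is clear. Up to removing boundary collars, $V|Z$ is $W$ cut along the walls and the cutting discs. Consider a special side $S$, its face $\Phi$ from Lemma~\ref{L3.6}, and the component $Q_0$ of $Q$ that contains $\Phi$. Let $\Phi'$ be the opposite face of $Q_0$, with $\Phi'=\Phi$ if $Q_0$ is twisted. Let $R$ be the component of the cut manifold that contains $S$. All walls and cutting discs have essential boundary curves, so none of these curves lies in $\inter\widehat\Phi$.

Assume first that $\Phi'$ is trivial. Then $\Phi$ is planar, and each curve of $\partial\widehat\Phi$ bounds a cutting disc. These discs and $\widehat\Phi$ form a sphere. Since $W$ is irreducible, this sphere bounds a ball, which contains no other walls or cutting discs. So $R$ is a ball, and $S$ is the only special side in its boundary. We can write $R=D^2\times I$ with $S$ filling $D^2\times\{0\}$.

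Assume now that $\Phi'$ is essential. Then the discs bounded by the trivial curves in $\partial\Phi\cup\partial\Phi'$ are pairwise disjoint and lie outside both faces. No cutting disc enters $Q_0$, because no disc in $X$ contains $\Phi$ or $\Phi'$.

A vertical annulus of $Q_0$ with two trivial ends forms a sphere with the two discs they bound. This sphere bounds a ball in $W$ on the side away from $Q_0$, and the ball contains no wall or cutting disc. For a vertical annulus of $Q_0$ with one trivial end $\partial D$, the part $D\times[0,h_D]$ of the collar meets no other wall or cutting disc, by the choice of the heights. Hence $R$ is the union of $Q_0$ with these balls and collar pieces. Each of them extends the bundle $Q_0$ over a disc.

So $R$ is an $I$-bundle. Its vertical boundary consists of walls, and its horizontal boundary consists of $\widehat\Phi\cup\widehat{\Phi'}$ with some boundary curves capped by cutting discs. By Lemma~\ref{L3.6}, the complement in $\widehat\Phi$ or $\widehat{\Phi'}$ of any special side contained there consists of collars. That side therefore fills its horizontal component, and no other special side lies in this component.
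\end{proof}

We can now finish the proof. The ordinary annuli of $Z$ come from annulus components of $X\setminus E$. By Lemma~\ref{L3.4} with $r=k+2$, the spaces $S^3|A$, for all unions $A$ of such components, form finitely many classes under homeomorphisms that are the identity on the preimage of $U$. Since $N\subseteq\inter U$, the hypothesis of Proposition~\ref{P3.3} holds.

Hence two distinct members $X,\tilde X$ of our sequence give equivalent surfaces $Z,\tilde Z$. The equivalence fixes $\partial Z$, so it carries cutting discs to cutting discs, and $X\cap V$ to $\tilde X\cap V$. Since $X\cap N=\tilde X\cap N$, extending it by the identity on $N$ gives a homeomorphism of $S^3$ that carries $X$ to $\tilde X$. This contradicts the choice of the sequence, and Theorem~\ref{T2} is proved.

\end{document}
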